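\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\sfac}{\mathsf{s}}
\begin{document}

\title{The joint distribution of the chaotic scattering matrix at any number of energies, with or without direct processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gopar and Mello reduced the many-energy statistics of a chaotic scattering matrix $S$ with direct processes to the statistics without them, which remained undetermined. We determine both. For any number of energies and any optical matrix $\Sb$, we find the joint probability density of the $S$ matrices and the time-delay matrices. The formula covers any number of channels in the unitary and symplectic classes and an even number in the orthogonal class, where an odd number follows as a marginal. For two energies in the unitary class the time delays are integrated out, leaving a single determinant. From it we obtain the exact autocorrelation function of the conductance and of the inelastic cross sections for any number of ideal channels in that class.
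\end{abstract}

Waves scattered by a compound nucleus, a quantum dot or a microwave cavity produce signals that vary erratically with the energy. Random-matrix theory describes such signals through an $n\times n$ scattering matrix $S(E)$, regarded as a random function \cite{MRW,FS26}. Its local statistics depend on the mean level spacing $\Delta$, on the {\it universality class} $\beta=1,2,4$, and on the {\it optical matrix} $\Sb$, which accounts for the direct processes.

At {\it one energy} the whole distribution of $S$ is known: it is Poisson's kernel \cite{Hua,MPS}. The next level of description adds the time-delay matrix $Q=-iS^\dagger dS/dE$. For $\Sb=0$ its distribution was found in Ref.~\cite{GMB} for one channel, and in Ref.~\cite{BFB}, jointly with that of $S$, for any $n$.

Direct processes were dealt with by Gopar and Mello \cite{GM}. They proved that an energy-independent transformation maps the random function with $\Sb\neq0$ onto the one with $\Sb=0$, and deduced the one-channel time-delay distribution. This reduction was developed in Ref.~\cite{SFS} and led Grabsch, Savin and Texier \cite{GST} to the joint density of $S$ and $Q$ for $n$ nonideal channels. Grabsch \cite{Gr} treated ideal channels with absorption, which amounts to a complex energy. All these densities refer to a single energy.

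For energies a {\it finite distance} apart, the exact results known to us concern particular averages. They include the two-point function of $S$ \cite{VWZ,FSS}, special three- and four-point functions \cite{DB}, and the correlators of the time delay and of the density of eigenphases \cite{FS97}. For $n=1$ and $\beta=2$ the last of these amounts to the joint density of two phases. Higher correlators have been expanded in $1/n$ \cite{Nov}. The autocorrelation of a cross section involves both $S$ and $S^*$ at each of two energies. It has been considered beyond the reach of the supersymmetry method \cite{MRW}, and is treated approximately when $n$ is finite \cite{Dietz}.

Here we calculate the distribution to which the theorem of Gopar and Mello refers: the joint law of $S$ at $k$ energies, for arbitrary $k$, $n$ and $\Sb$. The problem becomes tractable when the $k$ time-delay matrices are kept as variables, because together with the $S$ matrices they fix all the overlaps of the internal scattering states. For $k=1$ the result reduces to the densities of Refs.~\cite{BFB,GM,GST}. We apply it to two energies for $\beta=2$, and then to the autocorrelation of the conductance. We check the outcome analytically against results obtained by supersymmetry.

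We begin with the model. The $M\times M$ Hermitian matrix $H$ and the $M\times n$ coupling matrix $W$ are independent, with real, complex or quaternion entries for $\beta=1,2,4$. Their densities are proportional to $e^{-\beta\tr H^2/4M}$ and $e^{-\beta\tr W^\dagger W/2}$, and
\begin{equation}\label{model}
K(E)=W^\dagger(H-E)^{-1}W,\qquad S_0(E)=[1+iK(E)][1-iK(E)]^{-1}.
\end{equation}
The universal limit is $M\to\infty$ at fixed energies. In it $\Delta=\pi$, which sets our unit of energy, and $\overline{S_0}=0$. Quaternion matrices are represented by complex ones of twice the size. For them $\tr$ is half the ordinary trace, $|\det|$ is the square root of the modulus of the ordinary determinant, and $\det$ of a self-dual matrix is the quaternion determinant, a Pfaffian \cite{Mehta}. Flat measures are products over independent real components.

Let $\Sb$ have the symmetry of the class, with $\Sb^\dagger\Sb<1$, and put
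\begin{equation}\label{uv}
u(S)=(1-\Sb^\dagger\Sb)^{-1/2}(1-\Sb^\dagger S),\qquad
v(S)=(1-\Sb\,\Sb^\dagger)^{-1/2}(S-\Sb).
\end{equation}
By Ref.~\cite{GM}, the scattering matrix with direct processes is the solution $S(E)$ of $S_0(E)=v(S)u(S)^{-1}$. The Jacobian of this map for the normalized invariant measure $d\mu$ is Poisson's kernel \cite{Hua,MPS}:
\begin{equation}\label{poisson}
d\mu(S_0)=|\det u(S)|^{-2\nu}d\mu(S),\qquad \nu=1+\beta(n-1)/2 .
\end{equation}
We write $dQ$ for the flat measure of $S^{1/2}QS^{-1/2}$, which is a real, complex or quaternion Hermitian matrix.

Now fix distinct energies $E_1,\dots,E_k$, and let a subscript $j$ denote the value at $E_j$. Put $p=nk$ and $m=\beta p/2$. The $S_j$ and $Q_j$ define a $p\times p$ Hermitian matrix $\cQ$ with blocks
\begin{equation}\label{pick}
\cQ_{jj}=Q_j,\qquad \cQ_{ij}=i\,\frac{1-S_i^\dagger S_j}{E_j-E_i}\quad(i\ne j).
\end{equation}
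This is the Pick--Loewner matrix of interpolation theory \cite{Loewner}. With the $n\times p$ matrices $u=(u_1,\dots,u_k)$ and $v=(v_1,\dots,v_k)$, form
\begin{equation}\label{cd}
c=\cQ^{-1}u^\dagger,\qquad d=\cQ^{-1}v^\dagger,\qquad U_j=c_j^{-1}d_j ,
\end{equation}
where $c_j$, $d_j$ are the $n\times n$ blocks of $c$, $d$. The $U_j$ will turn out to be unitary, with the same symmetry as $S$.

Suppose that $\beta n$ is even. Let $V$ be a uniformly distributed $2m\times m$ matrix with orthonormal columns, taken from the {\it dual} class: quaternion, complex or real for $\beta=1,2,4$. Cut it into $k$ blocks $V_j$ of $\beta n$ rows, put $X_j=V_j^\dagger V_j$, and define
\begin{equation}\label{F}
F=\prod_j(\det U_j)^{-\beta n/2}
\Big\langle e^{i\sum_jE_j(2\tr X_j-\beta n)}\det\Big(\sum_jX_j\otimes U_j\Big)\Big\rangle_V .
\end{equation}
The average runs over a compact manifold and is a polynomial in the entries of the $U_j$.

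Our main result is the following. {\it For $\beta n$ even and $M\to\infty$, the joint law of $S_1,Q_1,\dots,S_k,Q_k$ converges in total variation. With respect to $\prod_jd\mu(S_j)\,dQ_j$, the limit has the density}
\begin{equation}\label{main}
P=C\prod_{i<j}|E_i-E_j|^{\beta n^2}\,(\det\cQ)^{\beta-2-\beta n/2}\,
e^{-\beta\tr(u\cQ^{-1}u^\dagger)}\,F\prod_j|\det c_j|^{\beta n}
\end{equation}
{\it where $\cQ$ is positive definite, and density zero elsewhere. The constant is}
\begin{equation}\label{C}
C=\frac{2^{mp}\beta^{p\nu}\gamma}{\Gamma_n(\nu)^k},\qquad
\gamma=\prod_{l=1}^m\frac{\Gamma(2l/\beta)}{\Gamma(p+2l/\beta)},
\end{equation}
{\it with $\Gamma_n(x)=\pi^{\beta n(n-1)/4}\prod_{l=0}^{n-1}\Gamma(x-l\beta/2)$.}

The one case left out is $\beta=1$ with $n$ odd. There $K(E)$ is the upper-left block of the $K$ matrix for $n+1$ channels. The required law is therefore a marginal of the $(n+1)$-channel one, whose form in terms of $K$ is Eq.~(\ref{PK}) below.

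We prove the statement in five steps. The first three use the $K$ matrix.

{\bf 1)} Let $J$ be the $p\times n$ column of $k$ unit blocks, $\cK$ the column of the $K_j$, and $\cE=\bigoplus_jE_j1_n$. Collect the states $\Psi_j=(H-E_j)^{-1}W$ into the $M\times p$ matrix $\Psi=(\Psi_1,\dots,\Psi_k)$. Its overlap matrix $L=\Psi^\dagger\Psi$ has blocks $L_{jj}=K'(E_j)$ and $L_{ij}=(K_i-K_j)/(E_i-E_j)$, so that
\begin{equation}\label{disp}
\cE L-L\cE=\cK J^\dagger-J\cK^\dagger .
\end{equation}
Time delays were written as overlaps in Refs.~\cite{SZ,BFB}, and the compression of $H$ to the span of $\Psi$, used below, is familiar in system theory \cite{Loewner}.

In the eigenbasis of $H$ the entries of $\Psi$ are $W_{\lambda a}/(E_\lambda-E_j)$. Any $p$ rows are almost surely independent. Indeed, their determinant is a polynomial in the $W_{\lambda a}$, and it becomes a nonzero product of Cauchy determinants when each channel is coupled to its own set of $k$ levels. Hence $L>0$.

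To find the density of the $K_j$ and $L_{jj}$, insert
\[
1=\prod_j|\det(H-E_j)|^{\beta n}\int d\Psi\;\delta(H\Psi-\Psi\cE-WJ^\dagger)
\]
into the average of a function of the $\Psi_j^\dagger W$ and $\Psi_j^\dagger\Psi_j$. By rotational invariance we may take the upper $p\times p$ block of $\Psi$ to be $R=L^{1/2}$ and the other $\tilde M=M-p$ rows to be zero. The measure becomes \cite{Mehta}
\[
d\Psi\to\frac{\pi^{mM}}{\Gamma_p(\beta M/2)}\,(\det L)^{\beta(\tilde M+1)/2-1}dL .
\]
Partition $H$ and $W$ accordingly:
\[
H=\begin{pmatrix}A&B^\dagger\\ B&\tilde H\end{pmatrix},\qquad
W=\begin{pmatrix}w\\ \tilde W\end{pmatrix}.
\]
The lower part of the delta function sets $B=\tilde WJ^\dagger R^{-1}$ and gives $(\det L)^{-\beta\tilde M/2}$. With $\hat A=RAR$ and $\kappa=Rw$, the upper part is $(\det L)^{\beta p/2}\delta(\hat A-L\cE-\kappa J^\dagger)$, while
\[
dA\,dw=(\det L)^{-1-\beta(p-1)/2-\beta n/2}\,d\hat A\,d\kappa .
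\]
Integration over $\hat A$ leaves the condition that $L\cE+\kappa J^\dagger$ be Hermitian. Its diagonal blocks make $\kappa_j=K_j$ Hermitian, with unit Jacobian. Each block $i<j$ fixes $L_{ij}$ and gives $|E_i-E_j|^{-\beta n^2}$. The powers of $\det L$ add up to $\beta-2-\beta n/2$.

{\bf 2)} Put $a=L^{-1}J$, $b=L^{-1}\cK$ and $\tilde K(E)=\tilde W^\dagger(\tilde H-E)^{-1}\tilde W$. Taking a Schur complement and using $RAR=L\cE+\cK J^\dagger$, we have
\[
|\det(H-E)|=|\det(\tilde H-E)|\;\big|\det[\cE-E+(b-a\tilde K(E))J^\dagger]\big| .
\]
At $E=E_j$, subtract the $j$th block column of the last matrix from the other block columns. The last factor becomes $|\det(b_j-a_j\tilde K_j)|\prod_{i\neq j}|E_i-E_j|^n$.

The Gaussian weights contain $\tr w^\dagger w=\tr\cK^\dagger b$ and $\tr B^\dagger B=\tr(\tilde WJ^\dagger a\tilde W^\dagger)$. The second term changes the covariance of the rows of $\tilde W$ to $\Sigma=(1+J^\dagger a/M)^{-1}$. The exact density at finite $M$ is thus
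\begin{align}
P_M={}&C_M\prod_{i<j}|E_i-E_j|^{\beta n^2}(\det L)^{\beta-2-\beta n/2}
e^{-\frac\beta2\tr\cK^\dagger b-\frac{\beta}{4M}\tr A^2}(\det\Sigma)^{\beta\tilde M/2}D_M,\label{PM}\\
D_M={}&\Big\langle\prod_j\big|\det(\tilde H-E_j)\det(b_j-a_j\tilde K_j)\big|^{\beta n}\Big\rangle .\nonumber
\end{align}
Let $Z_N=(4\pi M/\beta)^{N/2}(2\pi M/\beta)^{\beta N(N-1)/4}$ be the integral of $e^{-\beta\tr H^2/4M}$ in dimension $N$. By Stirling's formula,
\begin{equation}\label{CM}
C_M=\frac{\pi^{mM}}{\Gamma_p(\beta M/2)}\frac{Z_{\tilde M}}{Z_M}\Big(\frac\beta{2\pi}\Big)^{mn}
\simeq2^{-p}\Big(\frac\beta{2\pi}\Big)^{p\nu}M^{mp-2mM}e^{mM}.
\end{equation}
As $M\to\infty$ the term $\tr A^2/M$ drops out, and $(\det\Sigma)^{\beta\tilde M/2}\to e^{-\beta\tr J^\dagger a/2}$.

{\bf 3)} We turn to $D_M$. Multiplying Eq.~(\ref{disp}) on both sides by $L^{-1}$ shows that $a_jb_j^\dagger=b_ja_j^\dagger$. The $b_j$ are invertible almost everywhere, since they are rational in the data and invertible when all $K_j=1$. Then $Y_j=b_j^{-1}a_j$ is Hermitian.

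Take $\Sigma=1$ for the moment. Since $\beta n$ is even,
\[
D_M=\prod_j|\det b_j|^{\beta n}\,\big\langle\det(1_{2m}\otimes\tilde H-Z)\big\rangle,\qquad
Z=\bigoplus_j1_{\beta n}\otimes(E_j+\tilde WY_j\tilde W^\dagger).
\]
We use the duality for characteristic polynomials \cite{BH}, in a form with matrix sources:
\begin{equation}\label{dual}
\big\langle\det(1_{2m}\otimes\tilde H-Z)\big\rangle_{\tilde H}
=\big\langle\det(i\Lambda\otimes1_{\tilde M}-Z)\big\rangle_\Lambda .
\end{equation}
Here $\Lambda$ is a $2m\times2m$ Hermitian matrix of the dual class, with weight $e^{-\tr\Lambda^2/2M}$.

To prove Eq.~(\ref{dual}), write both sides as Grassmann integrals. The terms containing $Z$ coincide, so it suffices that the terms linear in $\tilde H$ and in $\Lambda$ have opposite variances. For $\beta=2$ these are $M\sum\bar\psi_{r\mu}\psi_{r\rho}\bar\psi_{s\rho}\psi_{s\mu}$ and $M\sum\bar\psi_{r\mu}\psi_{s\mu}\bar\psi_{s\rho}\psi_{r\rho}$, which differ by one transposition. For $\beta=1,4$ one of the two matrices is real symmetric, with covariance $s(\delta_{\mu\mu'}\delta_{\rho\rho'}+\delta_{\mu\rho'}\delta_{\rho\mu'})$. The other, multiplied by the symplectic unit $\epsilon$, is antisymmetric, with covariance $s(\epsilon_{\alpha\alpha'}\epsilon_{\eta\eta'}-\epsilon_{\alpha\eta'}\epsilon_{\eta\alpha'})$. The coefficient is the same for both: $s=M$ for $\beta=1$ and $s=M/2$ for $\beta=4$. The two bilinears in the Pfaffian then have variances
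\[
2s\sum\epsilon_{\alpha\eta}\epsilon_{\alpha'\eta'}\psi_{\alpha\mu}\psi_{\eta\rho}\psi_{\alpha'\mu}\psi_{\eta'\rho},\qquad
2s\sum\epsilon_{\alpha\eta}\epsilon_{\alpha'\eta'}\psi_{\alpha\mu}\psi_{\alpha'\mu}\psi_{\eta\rho}\psi_{\eta'\rho},
\]
which again differ by one transposition.

By a rotation, $\tilde WY_j\tilde W^\dagger=M\,TY_jT\oplus0$, where $T=(\tilde W^\dagger\tilde W/M)^{1/2}$ tends to $1$ together with all its moments. Put $\hat E=\bigoplus_jE_j1_{\beta n}$ and shift the contour by $\Lambda=M\sigma-i\hat E$. The right-hand side of Eq.~(\ref{dual}) becomes
\[
M^{2m\tilde M}e^{\tr\hat E^2/2M}\Big\langle e^{i\tr\sigma\hat E}(\det i\sigma)^{\tilde M-n}
\det\Big(i\sigma\otimes1_n-\bigoplus_j1_{\beta n}\otimes TY_jT\Big)\Big\rangle,
\]
with $\sigma$ Hermitian and of weight $e^{-M\tr\sigma^2/2}$.

Laplace's method applies on the real axis. The function $|\det\sigma|\,e^{-\tr\sigma^2/2}$ is largest where all eigenvalues are $\pm1$. Because of the Vandermonde factor, the component with $m+q$ positive eigenvalues has relative weight $O(M^{-2q^2/\beta})$. Only $q=0$ survives, and there $\sigma=2VV^\dagger-1$ and $\det i\sigma=1$. In terms of Mehta's integral $I_N=(2\pi)^{N/2}\prod_{l=1}^N\Gamma(1+2l/\beta)/\Gamma(1+2/\beta)$ \cite{Mehta}, this component has asymptotic weight
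\begin{equation}\label{weight}
\binom{2m}{m}2^{2mp}e^{-mM}\,
\frac{(2M)^{-m-p(m-1)}I_m^2}{M^{-m-p(2m-1)}I_{2m}}
=2^{mp+p-m}\gamma\,M^{mp}e^{-mM}.
\end{equation}

Define $U_j=(Y_j+i)^{-1}(Y_j-i)=(a_j+ib_j)^{-1}(a_j-ib_j)$. It is unitary and has the symmetry of the class. Let $\hat Y=\bigoplus_j1_{\beta n}\otimes Y_j$, define $\hat U$ likewise, and put $\Pi=VV^\dagger\otimes1_n$. Then $\hat Y-i\sigma\otimes1_n=(\hat Y+i)(\hat U\Pi+1-\Pi)$, and hence
\[
\det(i\sigma\otimes1_n-\hat Y)=\prod_j\det(Y_j+i)^{\beta n}\;\det\Big(\sum_jX_j\otimes U_j\Big).
\]
For $\beta=1,4$ the factorization gives the square of this identity, and the sign is fixed at $Y_j=0$. Moreover $|\det b_j|^2\det(Y_j+i)^2=|\det(a_j+ib_j)|^2/\det U_j$. The average over $V$ thus produces the function $F$, and Eqs.~(\ref{PM}), (\ref{CM}), (\ref{weight}) give
\begin{align}
P_M\to{}&2^{m(p-1)}\Big(\frac\beta{2\pi}\Big)^{p\nu}\gamma
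\prod_{i<j}|E_i-E_j|^{\beta n^2}(\det L)^{\beta-2-\beta n/2}\nonumber\\
&\times e^{-\frac\beta2\tr(J^\dagger a+\cK^\dagger b)}\,F\prod_j|\det(a_j+ib_j)|^{\beta n}.\label{PK}
\end{align}

We still have to restore $\Sigma$. For $\Sigma=1$, $C_MD_M$ is a polynomial of fixed degree in $(a,b)$. We have shown that it converges whenever each $b_j$ is invertible and each $a_jb_j^\dagger$ is Hermitian. Such polynomials form a finite-dimensional space, so the convergence is uniform on bounded parts of the closure of that set. Restoring $\Sigma$ replaces $(a,b)$ by $(a\Sigma^{1/2},b\Sigma^{-1/2})$, which preserves the set, and multiplies $D_M$ by $(\det\Sigma)^m$. Since $\Sigma\to1$, Eq.~(\ref{PK}) holds uniformly on compact subsets of the domain $L>0$.

{\bf 4)} We return to the $S$ matrix, first for $\Sb=0$, where $u=J^\dagger$ and $v_j=S_j$. With $G=\bigoplus_j(1-iK_j)$, Eq.~(\ref{model}) gives $L=\frac12G^\dagger\cQ G$. It follows that $a+ib=2G^{-1}c$ and $a-ib=2G^{-1}d$, so the two definitions of $U_j$ agree. Eq.~(\ref{disp}) implies $\tr J^\dagger b=\tr\cK^\dagger a$, and therefore $\tr(J^\dagger a+\cK^\dagger b)=2\tr u\cQ^{-1}u^\dagger$. The measures are related by \cite{Hua}
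\[
dK_j=\frac{\pi^{n\nu}2^{n-n\nu}}{\Gamma_n(\nu)}\det(1+K_j^2)^\nu d\mu(S_j),\qquad
dL_{jj}=2^{-n\nu}\det(1+K_j^2)^\nu dQ_j .
\]
The total power of $\det(1+K_j^2)$ is $2\nu+(\beta-2-\beta n/2)-\beta n/2=0$. Collecting the constants, with $p\nu=p+mn-m$, we obtain Eqs.~(\ref{main}) and (\ref{C}).

For $\Sb\ne0$, Eq.~(\ref{uv}) gives $u_i^\dagger u_j-v_i^\dagger v_j=1-S_i^\dagger S_j$. Let a superscript $0$ mark the quantities built from $S_0$. Then $\cQ_{ij}=u_i^\dagger\cQ^0_{ij}u_j$, $c^0_j=u_jc_j$ and $d^0_j=u_jd_j$, so the exponent and the $U_j$ are unchanged. The map $Q_j\to Q^0_j$ is the tangent map of $S_j\to S_0(E_j)$, so it also has the Jacobian (\ref{poisson}). The total power of $|\det u_j|$ is $-4\nu-2(\beta-2-\beta n/2)+\beta n=0$. Thus Eq.~(\ref{main}) keeps its form.

{\bf 5)} It remains to show that no probability is lost in the limit. For $k=1$ we have $X_1=1$ and $F=1$. Also $\Gamma_n(m+\nu)/\Gamma_n(\nu)=(\beta/2)^{mn}/\gamma$, so that
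\begin{equation}\label{k1}
P=\frac{\beta^{n(m+\nu)}}{\Gamma_n(m+\nu)}\,|\det u|^{\beta n}(\det Q)^{-m-2\nu}e^{-\beta\tr uQ^{-1}u^\dagger}.
\end{equation}
This is the known one-energy density \cite{BFB,GM,GST}. For $u=1$ it is a normalized inverse Wishart density. Hence each pair $(K_j,L_{jj})$ stays bounded in probability as $M\to\infty$.

For general $k$, the matrix $L$ is at least as large as the contribution of the $p$ levels nearest to $E=0$. These levels converge in law to $p$ distinct points, different from the $E_j$ \cite{Mehta}, and their amplitudes are independent Gaussians. By step 1 the limiting contribution is almost surely positive definite. The laws are therefore tight in the domain $L>0$, and the limit (\ref{PK}) has total mass one. Scheff\'e's lemma gives convergence in total variation, and the proof is complete.

Our first application is the distribution of the $S$ matrices alone, for $\beta=2$ and two energies with $\omega=E_2-E_1>0$. Define a Hermitian matrix $x$, with eigenvalues $x_a$, by
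\[
\Omega=S_0(E_1)^\dagger S_0(E_2)=(x+i)(x-i)^{-1}.
\]
Let $\cV(x)=\prod_{a<b}(x_b-x_a)$, $\sfac_n=\prod_{l=0}^{n-1}l!$ and $g(\omega)=\sin\omega/\omega$. For functions of one variable put
\[
\cT f(x)=\int_0^\infty\frac{t^{2n-1}e^{-t}}{(2n-1)!}\,f(x-t/\omega)\,dt,\qquad
h_r=\cT\big[(1+x^2)^{-2n}\,\cT x^r\big].
\]
We claim that {\it for any $n$ and $\Sb$, the density with respect to $d\mu(S_1)d\mu(S_2)$ is}
\begin{equation}\label{two}
p(S_1,S_2)=\frac{(-1)^n\omega^{2n^2}}{2^{2n(n-1)}\sfac_n^4}\,
\frac{\det(1+x^2)^n}{|\det u_1u_2|^{2n}}\,
\frac{\det\big[\,g^{(r+l)}(\omega)\;\big|\;h_r(x_a)\,\big]}{\cV(x)} .
\end{equation}
The last determinant has size $3n$. Its rows are $r=0,\dots,3n-1$, and its columns are $l=0,\dots,2n-1$ followed by $a=1,\dots,n$.

By Eq.~(\ref{poisson}) it suffices to take $\Sb=0$. Then $\cQ_{12}=(2/\omega)(x-i)^{-1}$. Define successively
\begin{gather*}
G_2=Q_2^{-1},\qquad y=x-2G_2/\omega,\qquad N=1-\cQ_{12}G_2=(x-i)^{-1}(y-i),\\
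\Theta=(Q_1-\cQ_{12}G_2\cQ_{21})^{-1},\qquad G_1=N^\dagger\Theta N,\qquad z=y-2G_1/\omega .
\end{gather*}
The condition $\cQ>0$ becomes $G_1,G_2>0$, and $dQ_1dQ_2=|\det\Theta G_2N|^{-2n}dG_1dG_2$. Block inversion gives $\det\cQ=1/\det\Theta G_2$, $(\cQ^{-1})_{12}=-\Theta\cQ_{12}G_2$ and
\[
u\cQ^{-1}u^\dagger=G_1+G_2,\qquad c_1=\Theta N,\qquad c_2=G_2(y+i)^{-1}(z+i).
\]
Eq.~(\ref{pick}) implies $\cE\cQ^{-1}-\cQ^{-1}\cE=i(cc^\dagger-dd^\dagger)$. The $(1,2)$ block of this relation reduces to $U_1U_2^\dagger=(z+i)(z-i)^{-1}$.

In Eq.~(\ref{F}) we now have $X_1=1-X_2$. The $2n$ eigenvalues $(1+\lambda_l)/2$ of $X_2$ have the Jacobi density, proportional to $\cV(\lambda)^2$ on $[-1,1]^{2n}$ \cite{Mehta}. Hence
\[
\Phi(z)\equiv\det(1+z^2)^nF=\Big\langle\prod_le^{i\omega\lambda_l}\det(z-i\lambda_l)\Big\rangle
=\frac{\det[\,g^{(r+l)}(\omega)\,|\,z_a^r\,]}{\mathcal H\,\cV(z)} .
\]
The last form follows by combining the $i\lambda_l$ and $z_a$ into one Vandermonde determinant and using $g^{(r)}(\omega)=\frac12\int_{-1}^1(i\lambda)^re^{i\omega\lambda}d\lambda$. The normalization is a rescaled Hilbert determinant,
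\[
\mathcal H=\det[g^{(r+l)}(0)]_{r,l<2n}=(-1)^n2^{2n(2n-1)}\sfac_{2n}^4/\sfac_{4n}.
\]
Eq.~(\ref{main}) becomes
\begin{equation}\label{GG}
P\,dQ_1dQ_2=C\omega^{2n^2}\frac{\det(1+x^2)^n}{\det(1+y^2)^{2n}}\,\Phi(z)
\prod_{j=1,2}(\det G_j)^ne^{-2\tr G_j}dG_j ,
\end{equation}
with $C=2^{6n^2}\sfac_{2n}^2/[\sfac_{4n}\Gamma_n(n)^2]$. Each Wishart weight has mass $2^{-2n^2}\Gamma_n(n)\sfac_{2n}/\sfac_n^2$.

For a function of the form $\phi(x)=\det[f_b(x_a)]/\cV(x)$, the Wishart average of $\phi(x-2G_j/\omega)$ is obtained by replacing each $f_b$ with $\cT f_b$; compare Ref.~\cite{KR}. To see this, take $f_b=e^{is_bx}$. By the Harish-Chandra--Itzykson--Zuber formula, $\phi$ is then a superposition of exponentials $e^{i\tr sx}$ in which $s$ has eigenvalues $s_b$. The average multiplies each of them by $\prod_b(1+is_b/\omega)^{-2n}$, as does the replacement $f_b\to\cT f_b$. Differentiation and Fourier superposition extend the rule to the polynomials and rational functions needed here. Applying it to $G_1$ and then to $G_2$ in Eq.~(\ref{GG}) proves Eq.~(\ref{two}).

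Our second application concerns $\mathcal G(E)=\sum_{a\in\mathcal A,\,b\in\mathcal B}|S_{ab}(E)|^2$, where $\mathcal A$ and $\mathcal B$ are nonempty proper subsets of the channels. The conductance and the inelastic cross sections are of this form. {\it For $\beta=2$, $\Sb=0$ and every $n\ge2$,}
\begin{equation}\label{cond}
\frac{{\rm cov}\,[\mathcal G(E_1),\mathcal G(E_2)]}{{\rm var}\,\mathcal G}
=\frac{|\langle\tr\Omega\rangle|^2-|\langle\det\Omega\rangle|^2}{n^2-1},
\end{equation}
{\it where}
\begin{align}
\langle\tr\Omega\rangle&=n^2\int_0^\infty\!dt\int_0^1\!ds\;
\frac{(1-s)^{n-1}}{(1+t)^{n+1}}\,\frac{e^{2i\omega(t+s)}}{t+s},\label{trO}\\
\langle\det\Omega\rangle&=e^{2i\omega}\Big[1-4\omega^2\int_0^\infty\!dt\int_0^1\!ds\;
\Big(\frac{1-s}{1+t}\Big)^ne^{2i\omega(t-s)}\Big].\label{detO}
\end{align}
Eq.~(\ref{trO}) is the known two-point function: it is Eqs.~(14), (17b) and (18) of Ref.~\cite{FSS}, with unit transmission coefficients. We prove the other two relations.

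By Eq.~(\ref{two}), $\Omega$ is independent of $S_1$ and its law is invariant under conjugation. Schur's lemma then gives $\langle\Omega X\Omega^\dagger\rangle=\rho X$ for every traceless $X$, with $\rho=(\langle|\tr\Omega|^2\rangle-1)/(n^2-1)$. Apply this to the traceless part of the projector on $\mathcal B$, and use $S_2=S_1\Omega$. The mean of $\mathcal G(E_2)-\langle\mathcal G\rangle$ at fixed $S_1$ is found to be $\rho\,[\mathcal G(E_1)-\langle\mathcal G\rangle]$. The left-hand side of Eq.~(\ref{cond}) is therefore $\rho$.

Row operations in Eq.~(\ref{two}) show that the $x_a$ have a density proportional to $\cV(x)\det[f_b(x_a)]$, where $f_0,\dots,f_{n-1}$ are linear combinations of the $h_r$. In terms of the eigenvalues $w_a=(x_a+i)/(x_a-i)$ of $\Omega$, we have $\cV(x)\propto\cV(w)\prod_a(x_a-i)^{n-1}$. The moments
\[
\mu_{b,e}=\int f_b(x)(x-i)^{n-1}w^e\,dx
\]
exist for all integers $e$, because $h_r=O(|x|^{-n-1})$. Since the density is normalized, we can choose the $f_b$ so that $\mu_{b,e}=\delta_{be}$ for $0\le e<n$.

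By Andr\'eief's identity, the character $\det[w_a^{e_l}]/\cV(w)$ has mean $\det[\mu_{b,e_l}]$; determinantal rules of this kind are discussed in Ref.~\cite{BOS}. In particular,
\begin{gather*}
\langle\tr\Omega\rangle=\mu_{n-1,n},\qquad\langle\tr\Omega^\dagger\rangle=\mu_{0,-1},\\
\langle\det\Omega\rangle=(-1)^{n-1}\mu_{0,n},\qquad\langle\det\Omega^\dagger\rangle=(-1)^{n-1}\mu_{n-1,-1}.
\end{gather*}
The character $|\tr\Omega|^2-1$ has exponents $(-1,1,\dots,n-2,n)$. Its mean is $\mu_{0,-1}\mu_{n-1,n}-\mu_{0,n}\mu_{n-1,-1}$, which proves Eq.~(\ref{cond}).

For Eq.~(\ref{detO}) we use the circular version of the model \cite{BB}. Let $\cU$ be a Haar unitary matrix of dimension $M+n$, whose block $\cU_{11}$ has dimension $M$, and put
\[
S_0=-\zeta\,[\,\cU_{22}+\zeta\,\cU_{21}(1-\zeta\,\cU_{11})^{-1}\cU_{12}],\qquad\zeta=e^{2iE/M}.
\]
Its $K$ matrix is $\sum_\lambda\psi_\lambda\psi_\lambda^\dagger\cot[(E_\lambda-E)/M]$. Here $e^{-2iE_\lambda/M}$ are the eigenvalues of $\cU$, and $\psi_\lambda$ consists of the last $n$ components of an eigenvector. As in model (\ref{model}), the levels tend to the sine process of spacing $\pi$, and the amplitudes $\sqrt M\psi_\lambda$ tend to independent Gaussians. In both models the levels with $|E_\lambda|>\ell$ contribute a term whose mean and variance are $O(1/\ell)$. For the mean this follows from the symmetry of the level density, and for the variance from the negativity of the connected two-level correlation. The two models thus have the same limit.

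Now $\det S_0\propto\zeta^{M+n}\det(1-\zeta^*\cU_{11}^\dagger)/\det(1-\zeta\,\cU_{11})$. We expand in the Schur functions of hook shape \cite{Mac}:
\[
\frac{\det(1-\zeta_1\cU_{11})}{\det(1-\zeta_2\,\cU_{11})}
=1+(\zeta_2-\zeta_1)\sum_{r=0}^\infty\sum_{l=0}^{M-1}\zeta_2^r(-\zeta_1)^l\chi_{(r|l)}(\cU_{11}).
\]
By Schur orthogonality on $U(M+n)$, the $\chi_{(r|l)}(\cU_{11})$ have zero mean and are mutually orthogonal. Their squared norms are $\chi_{(r|l)}(1_M)/\chi_{(r|l)}(1_{M+n})$. With $\xi=e^{2i\omega/M}$ we get
\[
\langle\det\Omega\rangle=\xi^{M+n}\Big[1-|\xi-1|^2\sum_{r,l}\xi^{r-l}\prod_{q=1}^n\frac{M-l-1+q}{M+r+q}\Big].
\]
For $n\ge2$ the sum converges absolutely. Setting $r=Mt$, $l=Ms$ and letting $M\to\infty$ gives Eq.~(\ref{detO}).

As a verification, we compare with results found by other methods. For large $n$ at fixed $\omega/n$, Eq.~(\ref{cond}) tends to Ericson's Lorentzian $n^2/(n^2+4\omega^2)$ \cite{MRW}. The term of order $\omega^2$ in Eq.~(\ref{detO}) gives ${\rm var}(\tr Q)=8/(n^2-1)$, which is the value of Ref.~\cite{FS97} in our units.

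A test of the density itself is provided by $n=1$. Eq.~(\ref{two}) then says that $x=y+t/\omega$, where $t>0$ has density $te^{-t}$ and the independent variable $y$ has density
\[
\frac{1+y^2+g(\omega)^2(1-y^2)-y\,(2\omega-\sin2\omega)/\omega^2}{\pi(1+y^2)^2}.
\]
This integrates to one for every $\omega$, which checks the constant (\ref{C}). Writing $\Omega=1-2\int_0^\infty e^{-s-isx}ds$, we also find
\begin{align*}
\langle\Omega\rangle&=1-2\int_0^\infty\frac{e^{-2s}\,ds}{(1+is/\omega)^2}
\Big[1+s\,\frac{1+2i\omega-e^{2i\omega}}{2\omega^2}\Big]\\
&=\int_0^\infty\frac{\min(1,t^{-2})}{1+t}\,e^{2i\omega t}dt ,
\end{align*}
after the rotation $s=-i\omega t$ and an integration by parts. This is exactly the supersymmetry result (\ref{trO}) at $n=1$, which played no part in the derivation of Eq.~(\ref{two}).

In summary, Eq.~(\ref{main}) gives the joint distribution of the scattering and time-delay matrices at any finite set of energies, with arbitrary direct processes. Any average of these matrices is thereby an ordinary finite-dimensional integral, with additional integrations when $\beta=1$ and $n$ is odd. For $\beta=2$ we have carried out the integration over the time delays at two energies and, for ideal channels, obtained the conductance autocorrelation in closed form. The corresponding integrations for $\beta=1,4$, and the one for the conductance with $\Sb\ne0$, remain to be done.

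\end{document}
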